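\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\off}[1]{_{\langle #1\rangle}}
\newcommand{\Ecyc}{E_{\mathrm{cyc}}}
\newcommand{\Ecut}{E_{\mathrm{cut}}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{question}[proposition]{Question}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}

\title[Strict bounds for the critical point of the FK model]{A short proof of the strict bounds for the critical point of the FK model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the random cluster model with cluster weight $q\neq1$. Beffara, Faipeur and Oke showed that its subcritical and supercritical phases reach strictly further than the classical comparison with Bernoulli percolation predicts. We give a short proof of their theorem, for the same class of quasi-transitive graphs, using neither Glauber dynamics nor the theory of essential enhancements.

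The idea is to apply the classical comparison twice: to a noisy copy of the configuration, and then to the configuration given this copy. This improves the parameter of all edges other than bridges at once, by an explicit amount. On $\bbZ^d$ nothing more is needed, and bridges are handled by a branching process.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

\subsection{Introduction}

The random cluster model, or FK model, of Fortuin and Kasteleyn \cite{FK} is Bernoulli percolation of parameter $p$, reweighted by a factor $q$ for each cluster. The standard reference is \cite{Gri}. For $q\geq1$ the model is positively associated and has a critical point, which on $\bbZ^2$ equals $\sqrt q/(1+\sqrt q)$ \cite{BD}. For $q<1$ positive association fails, and the basic way to locate the phases is to place the model between two product measures. (See \cite{KK} for a different approach in the half-plane.)

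Beffara, Faipeur and Oke \cite{BFO} proved that the bounds obtained in this way are not sharp. Their proof has three stages. A coupling of modified Glauber dynamics improves the comparison on a set of selected edges, the other edges serving as auxiliaries. A packing construction spreads the selected edges over the graph. Finally, the theory of essential enhancements \cite{AG} is invoked to show that a gain on these edges moves the threshold. This last input is substantial, and its combinatorial part is delicate beyond bond percolation on $\bbZ^d$ \cite{BBR}. The purpose of this paper is to show that no edges need to be set aside as auxiliaries, and that all three stages can then be dropped.

\subsection{The model and the comparison inequalities}

Let $G=(V,E)$ be a finite graph, and let $\alpha$ be a partition of a set $\partial G\subset V$. Write $G\cup\alpha$ for the graph in which each block of $\alpha$ is merged into one vertex, and $k(\omega,\alpha)$ for the number of clusters of $\omega\in\{0,1\}^E$ in that graph. For $p\in[0,1]$ and $q>0$, the FK measure is
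\[
\phi^\alpha_G(\omega)\ \propto\ q^{k(\omega,\alpha)}\prod_{e\in E}p^{\omega_e}(1-p)^{1-\omega_e}.
\]
Let $\omega\off e$ be the restriction of $\omega$ to $E\setminus\{e\}$, and set $p'=p/(p+q(1-p))$. Then
\begin{equation}\label{eq:cond}
\phi^\alpha_G(\omega_e=1\mid\omega\off e)=
\begin{cases}
p&\text{if $\omega\off e$ joins the endpoints of $e$ in $G\cup\alpha$,}\\
p'&\text{otherwise.}
\end{cases}
\end{equation}
Throughout, $a=\min(p,p')$ and $b=\max(p,p')$. We write $\PP_r$ for the product measure with parameters $r=(r_e)$, and $\preceq$ for stochastic domination. The classical comparison inequalities read
\begin{equation}\label{eq:classical}
\PP_a\preceq\phi_G^\alpha\preceq\PP_b .
\end{equation}
Given an integer $N\geq1$, put
\begin{equation}\label{eq:eps}
\kappa=\min(a,1-b),\qquad \varepsilon=\frac{b-a}{3}\Big(\frac\kappa2\Big)^{N}.
\end{equation}
A \emph{cut} is the set of edges between a set of vertices and its complement.

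\begin{theorem}[Homogeneous comparison inequalities]\label{thm:comparison}
Let $p\in(0,1)$. Let $\Ecyc$ (resp.\ $\Ecut$) be the set of edges that belong to a cycle (resp.\ a cut) of $G\cup\alpha$ with at most $N$ edges.
\begin{enumerate}
\item If $q<1$, then $\PP_{a+\varepsilon\one_{\Ecut}}\preceq\phi_G^\alpha\preceq\PP_{b-\varepsilon\one_{\Ecyc}}$.
\item If $q>1$, then $\PP_{a+\varepsilon\one_{\Ecyc}}\preceq\phi_G^\alpha\preceq\PP_{b-\varepsilon\one_{\Ecut}}$.
\end{enumerate}
\end{theorem}

\begin{remark}
For $N=|E|$, the set $\Ecut$ omits only the loops, and $\Ecyc$ omits only the \emph{bridges}, that is, the edges lying on no cycle. This contains \cite[Theorem~1.1]{BFO}. Neither exception can be removed, since a loop is open with probability exactly $p$ and a bridge with probability exactly $p'$.
\end{remark}

\subsection{Infinite-volume measures and the phase diagram}

Now let $G$ be infinite, connected and locally finite. For a finite induced subgraph $\Lambda$, let $\partial\Lambda$ be the set of its vertices with a neighbor outside $\Lambda$. We call a probability measure on $\{0,1\}^E$ an \emph{FK measure} if its marginal on every such $\Lambda$ is a convex combination of the finitely many measures $\phi_\Lambda^\alpha$. By the domain Markov property, this class contains every weak limit of finite-volume measures, with arbitrary boundary conditions. It also contains every Gibbs measure, however infinite clusters are wired at infinity. Thus it includes all the measures considered in \cite{BFO}.

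Let $p_c$ be the critical parameter of Bernoulli bond percolation on $G$. A product measure is \emph{supercritical} if it a.s.\ has an infinite cluster, and \emph{subcritical} if it a.s.\ has none; by the zero--one law, one of the two holds. Paths are self-avoiding. Here is the main theorem.

\begin{theorem}[Extension of the two phases, \cite{BFO}]\label{thm:main}
Let $G$ be an infinite, connected, locally finite, quasi-transitive graph with $p_c<1$, in which some edge lies both on a cycle and on a doubly-infinite path. For every $q\neq1$ there are $\delta,\delta'>0$ with the following properties.
\begin{enumerate}
\item If $\max(p,p')<p_c+\delta'$, one subcritical product measure dominates all FK measures. Hence each of them a.s.\ has no infinite cluster.
\item If $\min(p,p')>p_c-\delta$, one supercritical product measure is dominated by all FK measures. Hence each of them a.s.\ has an infinite cluster.
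\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:Zd}
On $\bbZ^d$ with $d\geq2$, Theorem~\ref{thm:comparison} with $N=2d$ gives $\PP_{a+\varepsilon}\preceq\phi\preceq\PP_{b-\varepsilon}$ for every FK measure $\phi$. Theorem~\ref{thm:main} then follows from the definition of $p_c$, with the explicit regions $b-\varepsilon<p_c$ and $a+\varepsilon>p_c$. The same applies to any graph of bounded degree whose edges all lie on cycles of bounded length, quasi-transitive or not.
\end{remark}

As a supplement, we prove the uniqueness statement that accompanies this theorem in \cite{BFO}. We do not revisit its planar dual, also given there.

\begin{theorem}[Strong uniqueness, \cite{BFO}]\label{thm:unique}
In Theorem~\ref{thm:main}, one can choose $\delta'$ so that there is exactly one FK measure when $\max(p,p')<p_c+\delta'$.
\end{theorem}

Several ingredients come from earlier work. That the gain should be drawn from closed cuts and open cycles is the starting point of \cite{BFO}. Randomizing a field before comparing it with a product measure goes back to Liggett, Schonmann and Stacey \cite{LSS}, and decomposing a measure according to a noisy observation is familiar from stochastic localization (see \cite{EM}). Couplings replace essential enhancements, for a different problem, in \cite{MPR}. Multi-type branching processes are used in \cite{Spa} to compute $p_c$ on tree-like graphs.

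\medskip
Section~\ref{sec:classical} recalls the proof of \eqref{eq:classical}. Theorem~\ref{thm:comparison} is proved in Section~\ref{sec:finite}, and Theorem~\ref{thm:main} in Section~\ref{sec:infinite}. Section~\ref{sec:unique}, on which neither depends, proves Theorem~\ref{thm:unique}.

\section{The classical proof of the comparison inequalities}\label{sec:classical}

The inequalities \eqref{eq:classical} follow from \eqref{eq:cond} and the first part of the next standard lemma, applied to $\omega$ and to $1-\omega$. A \emph{pattern} is an event that prescribes the values of some set of coordinates.

\begin{lemma}\label{lem:seq}
Let $F$ be finite and let $X$ be a random element of $\{0,1\}^F$.
\begin{enumerate}
\item If $\bP(X_e=1\mid X\off e)\leq r_e$ for all $e$, the law of $X$ is dominated by $\PP_r$.
\item If $\bP(X_e=1\mid X\off e)\in[\lambda,1-\lambda]$ for all $e$, every pattern on $n$ coordinates has probability at least $\lambda^n$.
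\end{enumerate}
\end{lemma}

\begin{proof}
By averaging, the same bounds hold when we condition on only some of the other coordinates. Part (2) is then the chain rule. For (1), order $F$, take independent uniform variables $U_e$ on $[0,1]$, and set $X_e=1$ when $U_e$ is less than the conditional probability of this event given the earlier coordinates. Then $X_e\leq\one_{\{U_e<r_e\}}$ for all $e$.
\end{proof}

\section{Homogeneous comparison inequalities for finite graphs}\label{sec:finite}

When edges are revealed one at a time, an edge does strictly better than \eqref{eq:classical} as long as the edges around it are still undetermined. This cannot be the case for all edges. It can, however, if we first reveal only a noisy copy of the configuration, since such a copy determines no edge.

\begin{proposition}\label{prop:noise}
Let $F'\subset F$ be finite sets, let $0<a<b<1$, and define $\kappa,\varepsilon$ by \eqref{eq:eps}. Let $\omega\in\{0,1\}^F$ have law $\mu$, with $\pi_e:=\mu(\omega_e=1\mid\omega\off e)\in[a,b]$ for all $e$. For each $e\in F'$, let $A_e$ be a pattern on at most $N-1$ coordinates other than $e$.
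\begin{enumerate}
\item If $\pi_e=a$ on $A_e$ for every $e\in F'$, then $\mu\preceq\PP_{b-\varepsilon\one_{F'}}$.
\item If $\pi_e=b$ on $A_e$ for every $e\in F'$, then $\PP_{a+\varepsilon\one_{F'}}\preceq\mu$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (2) is part (1) for $1-\omega$, so we prove (1). Obtain $\xi$ from $\omega$ by flipping each coordinate independently with probability $1/3$. By Bayes' formula,
\begin{equation}\label{eq:bayes}
\bP(\omega_e=1\mid\omega\off e,\xi)=
\begin{cases}
2\pi_e/(1+\pi_e)&\text{if }\xi_e=1,\\
\pi_e/(2-\pi_e)&\text{if }\xi_e=0.
\end{cases}
\end{equation}
This lies in $[\kappa/2,1-\kappa/2]$, and is at most $g(\xi_e)$, where
\[
g(1)=\frac{2b}{1+b},\qquad g(0)=\frac b{2-b},\qquad
g(1)-g(0)=\frac{3b(1-b)}{(1+b)(2-b)}\geq b(1-b)\geq\frac\kappa2 .
\]

We first bound $\omega$ given $\xi$. For an increasing event $A$, Lemma~\ref{lem:seq}(1) yields
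\begin{equation}\label{eq:first}
\bP(\omega\in A\mid\xi)\leq h(\xi):=\PP_{(g(\xi_e))_{e\in F}}(A),
\end{equation}
and $h$ is increasing because $g(0)<g(1)$.

Next we bound $\xi$. Given $\xi\off e$, the one-coordinate conditional probabilities of $\omega$ are $\pi_e$ at $e$ and are given by \eqref{eq:bayes} elsewhere. So Lemma~\ref{lem:seq}(2) gives $\bP(\omega\in A_e\mid\xi\off e)\geq(\kappa/2)^{N-1}$ for $e\in F'$. Setting $c_e=(b-a)(\kappa/2)^{N-1}\one_{F'}(e)$, we get for all $e\in F$
\[
\bP(\xi_e=1\mid\xi\off e)=\frac{1+\mathbf E[\pi_e\mid\xi\off e]}3\leq r_e:=\frac{1+b-c_e}3 .
\]
By Lemma~\ref{lem:seq}(1), the law of $\xi$ is dominated by $\PP_r$.

Together with \eqref{eq:first}, this shows that $\mu(A)\leq\int h\,d\PP_r$. The integral is the probability of $A$ under the product measure with parameters
\[
r_e\,g(1)+(1-r_e)\,g(0)=b-\frac{c_e}3\big(g(1)-g(0)\big)\leq b-\varepsilon\one_{F'}(e).\qedhere
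\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:comparison}]
By \eqref{eq:cond}, $\pi_e=p$ when the other edges of a cycle through $e$ are open, and $\pi_e=p'$ when the other edges of a cut containing $e$ are closed. Apply Proposition~\ref{prop:noise} to these patterns, noting that $p<p'$ if $q<1$ and $p>p'$ if $q>1$.
\end{proof}

\section{Passing to infinite graphs}\label{sec:infinite}

From now on, $G$ satisfies the hypotheses of Theorem~\ref{thm:main}. Loops are independent of all other edges and do not affect connections, so we discard them. There are finitely many orbits of edges. We can therefore fix $N$ such that all degrees are at most $N$ and every edge that is not a bridge lies on a cycle of length at most $N$. Since degrees are bounded, $p_c>0$.

Write $\PP_{s,t}$ for the product measure with parameter $s$ on bridges and $t$ on the other edges. Fix an edge $e$. For all large $\Lambda$ and every $\alpha$, the edges at an endpoint of $e$ form a cut of $\Lambda\cup\alpha$, and a shortest cycle through $e$, if there is one, is a cycle of $\Lambda\cup\alpha$. Applying Theorem~\ref{thm:comparison} to local increasing events, we find that for $p\in(0,1)$ every FK measure $\phi$ satisfies
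\begin{equation}\label{eq:infinite}
\PP_{a,\,a+\varepsilon}\preceq\phi\preceq\PP_{b,\,b-\varepsilon}.
\end{equation}
The next statement concerns Bernoulli percolation only, and is trivial if $G$ has no bridge.

\begin{proposition}\label{prop:bridges}
If $0<t<p_c$, then $\PP_{s,t}$ is subcritical for some $s>p_c$. If $p_c<t<1$, then $\PP_{s,t}$ is supercritical for some $s<p_c$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main} using the proposition]
As functions of $p$, both $a$ and $b$ are increasing homeomorphisms of $[0,1]$, and $\varepsilon$ is continuous and positive on $(0,1)$. Let $p_1$ be the value of $p$ for which $b=p_c$. Set $t=p_c-\varepsilon(p_1)/2$, and choose $s>p_c$ with $\PP_{s,t}$ subcritical. For $p$ near $p_1$ we have $b<s$ and $b-\varepsilon<t$, so $\PP_{s,t}$ dominates all FK measures by \eqref{eq:infinite}. For $p<p_1$, the subcritical measure $\PP_b$ does. This proves (1).

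For (2), let $p_2$ be the value for which $a=p_c$, set $t=p_c+\varepsilon(p_2)/2$, and choose $s<p_c$ with $\PP_{s,t}$ supercritical. All FK measures dominate $\PP_{s,t}$ for $p$ near $p_2$, and they dominate the supercritical measure $\PP_a$ for $p>p_2$.
\end{proof}

To prove the proposition we use Harris' inequality and two textbook facts.
\begin{itemize}
\item The spectral radius of a finite irreducible nonnegative matrix increases strictly when an entry increases \cite[Chapter~1]{Sen}.
\item A Galton--Watson process with finitely many types, whose mean matrix is irreducible with spectral radius greater than $1$, survives with positive probability from any initial type \cite[Section~V.3]{AN}. (If the matrix has period $d$, look at every $d$-th generation. Infinite means are handled by truncating the offspring numbers.)
\end{itemize}

\begin{proof}[Proof of Proposition~\ref{prop:bridges}]
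Let $s,t\in(0,1)$. Removing a bridge splits $G$ into two \emph{sides}. Suppose first that every bridge has a finite side. These sides have bounded size, so a vertex $x$ lies in the finite side of only finitely many bridges, and an infinite path from $x$ can use no other bridge. Whether $\PP_{s,t}(x\leftrightarrow\infty)$ is positive therefore does not depend on $s$, and comparison with $s=t$ gives the result.

Otherwise, call an oriented bridge $v=(v^-,v^+)$ with two infinite sides a \emph{link}, and let $H_v$ be the side containing $v^+$. It contains balls of $G$ of every radius, so by quasi-transitivity
\begin{equation}\label{eq:copies}
\text{$H_v$ meets every orbit of vertices and of unoriented edges.}
\end{equation}
The \emph{descendants} of $v$ are the links in $H_v$ that point away from $v$; they exist by \eqref{eq:copies}. Its \emph{children} are the descendants not separated from $v$ by another link. Its \emph{type} is its orbit under the automorphisms of $G$.

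Choose a link whose set $I$ of descendant types is minimal for inclusion. Then every link with type in $I$ has exactly $I$ as its set of descendant types. Fix a link $u$ with type in $I$, and let $\mathcal D$ consist of $u$ and its descendants. The distance from a vertex to the nearest link is bounded, so there is $R$ such that
\begin{equation}\label{eq:dense}
\text{every vertex of $H_u$ is within distance $R$ of $v^+$ for some $v\in\mathcal D$.}
\end{equation}

\smallskip\noindent\emph{Step 1: a branching process.}
Call $v\in\mathcal D$ \emph{alive} if $u^+\leftrightarrow v^+$. A child $w$ of an alive link $v$ is alive exactly when $w$ is open and $v^+\leftrightarrow w^-$. For different $v$ these conditions involve disjoint sets of edges, so the alive links form a Galton--Watson process with types in $I$. A path from $v^+$ to $w^-$ uses no bridge, as this would be a link separating $w$ from $v$. The mean matrix is therefore $sM(t)$, where
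\[
M_{ij}(t)=\sum_{w\text{ child of $v$ of type }j}\PP_t(v^+\leftrightarrow w^-)\qquad(v\text{ of type }i).
\]
It is irreducible by the choice of $I$. Let $\rho(t)$ be the spectral radius of $M(t)$, with $\rho(t)=\infty$ if an entry is infinite.

\smallskip\noindent\emph{Step 2: $\PP_{s,t}$ is supercritical if $s\rho(t)>1$, and subcritical if $s\rho(t)<1$.}
In the first case the process may survive, which produces an infinite cluster. In the second, the expected number of alive links is finite. By \eqref{eq:dense} and Harris' inequality,
\[
\sum_{y\in H_u}\PP_{s,t}(u^+\leftrightarrow y)\leq \frac{N^{R+1}}{\min(s,t)^{R}}\sum_{v\in\mathcal D}\PP_{s,t}(v\text{ is alive})<\infty .
\]
As $H_u$ is connected, percolation on $H_u$ a.s.\ has no infinite cluster. By \eqref{eq:copies}, the orbit of any vertex $x$ contains a vertex $x'\in H_u$ separated from $u^+$ by at least $n$ links. To reach infinity, $x'$ must reach $u^+$. Hence $\PP_{s,t}(x\leftrightarrow\infty)=\PP_{s,t}(x'\leftrightarrow\infty)\leq s^n$ for every $n$.

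\smallskip\noindent\emph{Step 3: $\rho$ is nondecreasing, and strictly increasing where it is finite.}
By \eqref{eq:copies}, some edge $e$ of $H_u$ lies on a cycle and on a doubly-infinite path. Let $P$ be the component of $e$ once all links are deleted, and let $v\in\mathcal D$ be the link that enters $P$. Some child $w$ of $v$ has $w^-\neq v^+$. Indeed, otherwise $P$ is attached to the rest of $G$ at $v^+$ only, and it is finite because its vertices are at bounded distance from a link; no doubly-infinite path could then use $e$.

The term $\PP_t(v^+\leftrightarrow w^-)$ is strictly increasing in $t$. To see this, take $t<t'$ and use the usual coupling by uniform labels: with positive probability, the edges at $v^+$ and those of a fixed path from $v^+$ to $w^-$ all have labels in $(t,t')$. All other terms in $M(t)$ are nondecreasing, and the claim follows by irreducibility.

\smallskip
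Step 2 with $s=t$ shows that $\rho(t)\leq1/t$ for $t<p_c$ and $\rho(t)\geq1/t$ for $t>p_c$. Letting $t$ tend to $p_c$ from each side and using Step 3, we get $\rho(t)<1/p_c$ for all $t<p_c$, and $\rho(t)>1/p_c$ for all $t>p_c$. Step 2, with $s$ close to $p_c$, concludes the proof.
\end{proof}

\section{Proof of strong uniqueness}\label{sec:unique}

In \cite{BFO}, uniqueness is deduced from domination by applying backward martingale convergence along random domains read off the dominating configuration. We did not see how to justify the Gibbs property in such domains, so we argue directly. We use the disagreement exploration of \cite{BM} and \cite[Theorem~5.119]{Gri}, in a carefully chosen order. The comparison of pivotal probabilities by a local modification is an idea from \cite{AG}.

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
FK measures exist by compactness, and we may assume $p\in(0,1)$. Let $m=m(N)$ bound the number of edges that touch a cycle of length at most $N$ through a given edge. Set
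\[
c=(b-a)\kappa^{N-1},\qquad\eta=\frac{c}{1+mN\kappa^{-2m}}.
\]
Let $T$ be a finite set of vertices, and let $A$ be an event depending on the edges with both endpoints in $T$. We show that, for every $\Lambda\supset T$ and all $\alpha,\alpha'$,
\begin{equation}\label{eq:mix}
|\phi_\Lambda^\alpha(A)-\phi_\Lambda^{\alpha'}(A)|\leq\PP_{b,\,b-\eta}\big(T\leftrightarrow\{x:d(x,\partial\Lambda)\leq N\}\big).
\end{equation}
This suffices. Indeed, the proof of Theorem~\ref{thm:main}(1), with $\eta$ in place of $\varepsilon$, shows that $\PP_{b,\,b-\eta}$ is subcritical for $b<p_c+\delta'$, after decreasing $\delta'$ if necessary. The right-hand side of \eqref{eq:mix} then tends to $0$ as $\Lambda\uparrow G$.

Start with $K=\partial\Lambda$. A \emph{frontier edge} is an unexplored edge of $\Lambda$ with exactly one endpoint in $K$. While there is one, choose one, $f$, and draw a fresh uniform variable $U$. In each of two configurations, open $f$ if $U$ is less than its conditional probability of being open given the explored part of that configuration, under $\phi_\Lambda^\alpha$ and $\phi_\Lambda^{\alpha'}$ respectively. Add the outer endpoint of $f$ to $K$ if $U<b_f$, where $b_f$ is an upper bound for both probabilities, specified below.

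At the end, all edges between $K$ and $\Lambda\setminus K$ are closed in both configurations. Both conditional laws on $\Lambda\setminus K$ are then the FK measure with no wiring. The two conditional probabilities of $A$ are martingales along the exploration, so the left-hand side of \eqref{eq:mix} is at most the probability that the final set $K$ meets $T$.

Suppose $q>1$. The outer endpoint of $f$ is not in $\partial\Lambda$, and its explored edges are closed. By Lemma~\ref{lem:seq}(2), all its edges other than $f$ are closed with conditional probability at least $\kappa^{N-1}$. We can thus always take $b_f=b-c$. The final $K$ is then distributed as the cluster of $\partial\Lambda$ under $\PP_{b-c}$, which gives \eqref{eq:mix}.

Suppose $q<1$. Call a cycle of $\Lambda$ \emph{intact} if it has at most $N$ edges, all unexplored, and call an edge \emph{good} if it lies on an intact cycle. By Lemma~\ref{lem:seq}(2) again, we can take $b_f=b-c$ if $f$ is good, and $b_f=b$ otherwise. At a given step, let $Q$ be the product measure on the unexplored edges with parameter $b-\eta$ on good edges and $b$ on the others. Let $B$ be the event that these edges connect $K$ to $T$, and let $J_e=Q(e\text{ is pivotal for }B)$. If there are good frontier edges, we choose $f$ among them so as to maximize $J_f$.

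We claim that $Q(B)$ is a supermartingale. Its expected value after the step is $Q'(B)$, where $Q'$ gives parameter $b_f$ to $f$ and their updated parameters to the other edges. If $f$ is not good, then $Q'=Q$. If $f$ is good, let $S$ be the union of the intact cycles through $f$. We pass from $Q$ to $Q'$ by lowering the parameter of $f$ by $c-\eta$, and then raising by $\eta$, one at a time, those of some other edges of $S$. All parameters lie in $[\kappa,1-\kappa]$, so the intermediate measures have density at most $\kappa^{-m}$ with respect to $Q$. Hence
\begin{equation}\label{eq:step}
Q'(B)-Q(B)\leq-(c-\eta)J_f+\eta\,\kappa^{-m}\sum_{e\in S}J_e .
\end{equation}

Let $e$ lie on an intact cycle $C$ through $f$, and consider a configuration in which $e$ is pivotal. Close $e$. The set $D$ of vertices now connected to $T$ is disjoint from $K$, and $C$ meets both sets. Take an arc of $C$ from $K$ to $D$ whose interior vertices avoid $K\cup D$. Close the unexplored edges at these interior vertices, then open the arc. Its first edge is now pivotal, and it is a good frontier edge. All changes took place among the at most $m$ edges touching $C$, so
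\[
J_e\leq\kappa^{-m}\,Q(\text{some frontier edge of $C$ is pivotal})\leq N\kappa^{-m}J_f .
\]
As $|S|\leq m$, the choice of $\eta$ makes the right-hand side of \eqref{eq:step} nonpositive. This proves the claim.

The final value of $Q(B)$ is $1$ if $K$ meets $T$. Its initial value is at most the right-hand side of \eqref{eq:mix}, because every non-bridge of $G$ with an endpoint in $\Lambda$ at distance more than $N$ from $\partial\Lambda$ is initially good. This proves \eqref{eq:mix}.
\end{proof}

\section{Open problems}

We made no attempt to optimize $\varepsilon$. Since Remark~\ref{rem:Zd} shows that neither parameter in \eqref{eq:classical} is optimal on $\bbZ^d$, one may ask how far homogeneous comparisons can go.

\begin{question}
For $q<1$, what is the smallest $r$ such that $\PP_r$ dominates every FK measure on $\bbZ^d$, and what is the largest $r$ such that $\PP_r$ is dominated by all of them?
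\end{question}

The exploration of Section~\ref{sec:unique} relies on closed cutsets, and says nothing about the supercritical phase. The following is a special case of a question raised in \cite{BFO}.

\begin{question}
For $d\geq3$ and $q<1$, is the FK measure on $\bbZ^d$ unique whenever $a+\varepsilon>p_c$?
\end{question}

\begin{thebibliography}{MPR25}

\bibitem[AG91]{AG} M.~Aizenman and G.~Grimmett, \emph{Strict monotonicity for critical points in percolation and ferromagnetic models}, J. Stat. Phys. \textbf{63} (1991), 817--835.

\bibitem[AN72]{AN} K.~B.~Athreya and P.~E.~Ney, \emph{Branching Processes}, Springer, 1972.

\bibitem[BBR14]{BBR} P.~Balister, B.~Bollob\'as and O.~Riordan, \emph{Essential enhancements revisited}, arXiv:1402.0834.

\bibitem[BD12]{BD} V.~Beffara and H.~Duminil-Copin, \emph{The self-dual point of the two-dimensional random-cluster model is critical for $q\geq1$}, Probab. Theory Related Fields \textbf{153} (2012), 511--542.

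\bibitem[BFO25]{BFO} V.~Beffara, C.~Faipeur and T.~Oke, \emph{A new bound for the critical point of the FK model for $q<1$}, arXiv:2512.16486.

\bibitem[BM94]{BM} J.~van den Berg and C.~Maes, \emph{Disagreement percolation in the study of Markov fields}, Ann. Probab. \textbf{22} (1994), 749--763.

\bibitem[EM22]{EM} A.~El Alaoui and A.~Montanari, \emph{An information-theoretic view of stochastic localization}, IEEE Trans. Inform. Theory \textbf{68} (2022).

\bibitem[FK72]{FK} C.~M.~Fortuin and P.~W.~Kasteleyn, \emph{On the random-cluster model. I}, Physica \textbf{57} (1972), 536--564.

\bibitem[Gri06]{Gri} G.~Grimmett, \emph{The Random-Cluster Model}, Springer, 2006.

\bibitem[KK26]{KK} F.~R.~Klausen and N.~Kravitz, \emph{Half-plane non-coexistence without FKG}, arXiv:2602.12261.

\bibitem[LSS97]{LSS} T.~M.~Liggett, R.~H.~Schonmann and A.~M.~Stacey, \emph{Domination by product measures}, Ann. Probab. \textbf{25} (1997), 71--95.

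\bibitem[MPR25]{MPR} S.~Martineau, R.~Poudevigne and P.~Rax, \emph{Stochastic domination and lifts of random variables in percolation theory}, arXiv:2504.02427.

\bibitem[Sen81]{Sen} E.~Seneta, \emph{Non-negative Matrices and Markov Chains}, 2nd ed., Springer, 1981.

\bibitem[\v Spa08]{Spa} I.~\v Spakulov\'a, \emph{Critical percolation of virtually free groups and other tree-like graphs}, arXiv:0801.4153.

\end{thebibliography}

\end{document}
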